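\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact synchronization threshold of time-varying random networks with vanishing connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heterogeneous oscillators can synchronize even when almost all of them are isolated at any given moment, if their few links are strong and frequently rearranged. For Kuramoto oscillators on a randomly rewired Erd\H{o}s--R\'enyi network, the onset of this phenomenon has so far been located by simulations and by a comparison of timescales. We determine it exactly in the limit of small mean degree $q$, along the whole crossover from fast switching to strong coupling. The transition line is not straight. At strong coupling the critical rewiring time is $T_c\simeq0.95\,q/\sigma$, where $\sigma$ is the frequency spread, in place of the earlier estimate $1.11\,q/\sigma$. For the infinite network at small but fixed $q$, we prove that incoherence is nonlinearly stable on one side of the line. On the other side it is unstable, and an ordered stationary state exists. Close to the line, an arbitrarily small bias leads to permanent partial synchronization, with exponent $1/2$ and an explicit amplitude.
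\end{abstract}

\maketitle

\section{Introduction}

Collective order in a large system requires that information be passed between its units. For populations of oscillators with permanent connections, the conditions under which this exchange produces synchronization are well understood \cite{Strogatz2000,Rodrigues2016}. In many social, biological and engineered systems, however, contacts are rare and short, and the instantaneous network consists mostly of isolated nodes. Order must then be built up through a succession of separate meetings \cite{Ghosh2022}.

Most of the theory of such systems relies on fast switching, where the network can be replaced by its time average \cite{Belykh2004,Stilwell2006,So2008,Barabash2018}. Analytical results at intermediate switching rates have recently been obtained for identical oscillators \cite{Jeter2026}. For Kuramoto oscillators on dynamic random graphs, Groisman, Huang and Vivas \cite{Groisman} proved an averaging principle at fixed population size, and synchronization when the natural frequencies coincide. They point out that averaging holds on finite time intervals, and that their conclusions on synchronization do not cover distributed frequencies.

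The heterogeneous problem was posed by Faggian, Ginelli, Rosas and Levnaji\'c \cite{Faggian}. They considered Gaussian frequencies with standard deviation $\sigma$, coupling $\e$, and a random network of mean degree $q$ whose nodes rewire at rate $1/T$. Their simulations showed synchronization well below the percolation threshold. By equating a dephasing time with the waiting time for a new link, and adding an intercept taken from the averaged network, they arrived at the approximate transition line
\begin{equation}
T_c\approx\frac{\pi}{2\sqrt2\,\sigma}\,(q-q_0),\qquad \e(1-e^{-q_0})=J_c\equiv\sigma\sqrt{8/\pi}.
\label{old}
\end{equation}
To our knowledge, neither the exact line nor a proof of synchronization in this regime has been given since.

Here we provide both. We show that the infinite network obeys an exact kinetic equation, whose collisions are groups of overlapping links. At small $q$ almost all collisions are binary and can be solved in closed form, which gives the threshold. We then control the remaining terms uniformly in time, so that the conclusions apply to the long-time behavior of the network at fixed $q>0$.

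Several ingredients come from earlier work. The backward exploration that we use is in the spirit of interaction graphs for Boltzmann equations \cite{Graham} and of local limits of dynamic graphs \cite{Dort}. At strong coupling our collision rule becomes the midpoint rule of kinetic models of alignment \cite{Aranson,Bertin,BenNaim}, for which Carlen {\it et al.}\ \cite{Carlen} proved a pitchfork bifurcation for noise with finitely many harmonics. In those models the rule is postulated and the disorder is annealed. Our treatment of quenched frequencies follows the linear theory of Strogatz and Mirollo \cite{SM} and the amplitude expansion of Crawford \cite{Crawford}.

Section \ref{sec2} defines the model and states the results. In Section \ref{sec3} we derive the kinetic equation and compute the transition line. Section \ref{sec4} treats finite $q$, including the ordered phase and the critical behavior. Section \ref{sec5} contains our conclusions.

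\section{Kuramoto model on time-varying networks}
\label{sec2}

\subsection{Model definition}

We use the model of Ref.~\cite{Faggian},
\begin{equation}
\dot\p_i=\om_i+\frac{\e}{m_i^t}\sum_{j=1}^N\mathcal A^t_{ij}\sin(\p_j-\p_i).
\label{model}
\end{equation}
Here $m_i^t$ is the degree of node $i$, and the coupling term is absent when $m_i^t=0$. The graph $\mathcal A^0$ is Erd\H{o}s--R\'enyi with link probability $q/N$. At rate $1/T$, each node discards its links and draws new ones with the same probability. The frequencies are independent, with centered Gaussian density $g$ of variance $\sigma^2$.

The initial phases are independent of each other, of the frequencies and of the network. They have density $\rho_0$ with respect to $d\p/2\pi$, so that incoherence corresponds to $\rho_0=1$. We show in Section \ref{enc} that for small $q$ the limit
\begin{equation}
Z(t)=\lim_{N\to\infty}\frac1N\sum_je^{i\p_j(t)}
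\end{equation}
exists in probability and is deterministic. The order parameter is $R(t)=|Z(t)|$.

An isolated node acquires a link at a rate close to $2q/T$, since either endpoint may create it. The link lasts for a mean time $T/2$. We therefore fix $\sigma$ and consider any sequence of parameters with
\begin{equation}
q\to0,\qquad 2q/T\to\nu\in(0,\infty),\qquad \e T\to\kappa\in(0,\infty].
\label{regime}
\end{equation}
The phrase ``for small $q$'' means for all but finitely many members of this sequence. For each member, the limits $N\to\infty$ and then $t\to\infty$ are taken at fixed $q$, $T$ and $\e$.

\subsection{Phase diagram}

Let $r=\tanh(\kappa\xi/2)$, where $\xi$ is an exponential variable of mean one. Thus $r=1$ when $\kappa=\infty$. With $x$ an independent uniform angle, put
\begin{equation}
b=\E\,\frac{r+\cos x}{|1+re^{ix}|},\qquad \gamma=1-\E\,\frac{1+r\cos x}{|1+re^{ix}|}.
\label{bgamma}
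\end{equation}
These numbers depend only on $\kappa$. In one meeting, $b$ measures the coherence that an oscillator gains from its partner, and $\gamma$ the fraction of its own coherence that it loses. The transition is governed by
\begin{equation}
\Lambda=\nu b\int_0^\infty e^{-\nu\gamma t-\sigma^2t^2/2}\,dt .
\label{Lambda}
\end{equation}

\begin{theorem}
\label{main}
In the regime (\ref{regime}), the following hold for small $q$, with positive constants independent of $q$.
\begin{enumerate}
\item[(a)] If $\Lambda<1$ and $\|\rho_0-1\|_1\le\delta$, then $R(t)\le C\|\rho_0-1\|_1$ for all $t$, and $R(t)\to0$ as $t\to\infty$.
\item[(b)] If $\Lambda>1$ and $\rho_0=1+2\alpha\cos\p$, then $\sup_tR(t)\ge c$ for every $\alpha\in(0,1/2]$.
\item[(c)] If $\Lambda>1$, the infinite network has a stationary state whose phase density is at $L^1$ distance at least $c$ from the uniform one.
\item[(d)] There are $\eta,C$, depending only on $\kappa$, with the following property. If $1<\Lambda<1+\eta$ and $\rho_0=1+2\alpha\cos\p$ with $0<\alpha\le\alpha_0(\kappa,\Lambda)$, then
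\begin{equation}
\limsup_{t\to\infty}\Big|R(t)^2-\frac{\Lambda-1}{\mathcal C}\Big|\le C(\Lambda-1)^{3/2}.
\label{sqrtlaw}
\end{equation}
The constant $\mathcal C=\mathcal C(\kappa)>0$ is given by Eq.~(\ref{Landau}).
\end{enumerate}
\end{theorem}

To write the line $\Lambda=1$ in the original parameters, let $M(s)=\int_0^\infty e^{-st-t^2/2}dt$. Define $s(\kappa)$ and $J(\kappa)$ by
\begin{equation}
sM(s)=\frac\gamma b,\qquad J(\kappa)=\frac{\sigma\kappa}{2bM(s)}.
\label{line}
\end{equation}

\begin{corollary}
\label{cor}
The function $J$ increases strictly from $J_c$ to $\infty$. For $\e q>J_c$, set
\begin{equation}
T_c=\e^{-1}J^{-1}(\e q).
\label{Tc}
\end{equation}
Suppose that $q\to0$, $\e q\to J_*\in(J_c,\infty]$ and $T/T_c\to\vartheta\in(0,\infty)$. Then $\Lambda<1$ if $\vartheta>1$, and $\Lambda>1$ if $\vartheta<1$. At the two ends of the line,
\begin{align}
T_c&\sim\frac{\pi^{3/2}}{2\sqrt2\,\sigma}\Big(q-\frac{J_c}\e\Big)\simeq\frac{1.97}\sigma\Big(q-\frac{J_c}\e\Big) &&(\e q\downarrow J_c),\label{foot}\\
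T_c&\sim\frac{2(1-2/\pi)}{s_\infty}\,\frac q\sigma\simeq0.95\,\frac q\sigma &&(\e q\to\infty),\label{strong}
\end{align}
where $s_\infty M(s_\infty)=\pi/2-1$.
\end{corollary}

The intercept in Eq.~(\ref{old}) is thus correct to leading order. Its slope, about $1.11/\sigma$, is too small by a factor $\sqrt\pi$ at the foot of the line and too large by about $17\%$ at strong coupling. This does not contradict the simulations of Ref.~\cite{Faggian}, which were fitted at finite $\e q$ and at values of $q$ that are not asymptotically small.

From now on we choose the time unit so that $\sigma=1$, restoring $\sigma$ in Section \ref{crossover}. Constants $c,C,\mu>0$ do not depend on $q$ or $t$. The symbol $o(1)$ refers to the limit (\ref{regime}) and is uniform in $t$ and $\rho_0$. We write $\|\cdot\|$ for the norm of $L^1(d\om\,d\p/2\pi)$ and $\|\cdot\|_1$ for that of $L^1(d\p/2\pi)$.

\section{Synchronization for vanishing connectivity}
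\label{sec3}

\subsection{Encounters and the exact kinetic equation}
\label{enc}

Given all rewiring times, the link between two nodes is drawn independently on each interval between successive rewirings of its endpoints. The network process is therefore reversible, and its past can be generated by the same rules as its future.

To find the phase of a node, the {\it root}, at time $t$, we follow it backwards in time. We also follow every node from the moment at which it joins the cluster of a node already followed. Given what has been seen, the graph on the remaining nodes is still Erd\H{o}s--R\'enyi. As long as boundedly many nodes are followed, binomial counts tend to Poisson counts as $N\to\infty$, and the probability of reaching the same node twice tends to zero.

Let $S$ be the size of a Galton--Watson tree with Poisson($q$) offspring. In the limit the root starts in such a tree, and each followed node obeys two rules.
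\begin{itemize}
\item At rate $1/T$ it loses its links and is joined to a Poisson($q$) number of new trees. The number of new nodes has the law of $S-1$.
\item At rate $q/T$ it is joined to one new tree, which brings $S$ nodes.
\end{itemize}
Each new node brings exactly one new link. An isolated node acquires links at rate
\begin{equation}
\nu_q=(q+1-e^{-q})/T\to\nu .
\end{equation}
When this happens an {\it encounter} starts. Its participants are that node and all nodes that join the cluster of a current participant. A participant leaves the encounter as soon as it is isolated. Let $K$ be the total number of participants other than the first. We call the encounter {\it binary} if $K=1$.

\begin{lemma}
\label{size}
For small $q$, encounters are finite, $\E\,2^K\le C$ and $\mathbb P(K\ge2)=O(q)$. The duration $\tau$ of a binary encounter is exponential with rate $(2+2q)/T$.
\end{lemma}

\begin{proof}
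We have $\mathbb P(S=n)=e^{-qn}(qn)^{n-1}/n!\le(eq)^{n-1}$, so $\E\,4^S\to4$. The initial number $\ell_0$ of links is distributed as $S$, or as $S-1$ conditioned to be positive. Hence $\E\,4^{\ell_0}\le C$ and $\mathbb P(\ell_0\ge2)=O(q)$.

Let $\ell$ be the current number of links in the encounter and $k$ the number seen so far. A rewiring participant destroys at least one link. Each participant therefore contributes at most
\[
T^{-1}\big[\tfrac12\E\,4^{S-1}-1+q(\E\,4^S-1)\big]\,2^{\ell+k}
\]
to the drift of $2^{\ell+k}$. This is negative for small $q$. Thus $2^{\ell+k}$ is a nonnegative supermartingale, and $\E\,2^K\le\E\,4^{\ell_0}$.

For a single link, the first event occurs at rate $(2+2q)/T$. Independently of its time, it ends the encounter with probability $e^{-q}/(1+q)=1-O(q)$.
\end{proof}

After leaving an encounter, each of the $K+1$ participants starts an independent copy of the exploration from an isolated node. Such a copy waits an exponential time before branching, and $\E K<\infty$. Hence only finitely many nodes are reached between times $t$ and $0$. The explorations from two distinct roots therefore converge in total variation to independent copies. This gives convergence of the mean of $N^{-1}\sum_je^{i\p_j(t)}$ and shows that its variance tends to zero.

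Let $F_t(\om,\p)$ be the density of the state of a node, given that it is isolated at time $t$. Thus $F_0=g\rho_0$. Now read an encounter forwards in time, with the root emerging from it at time $t$. The participants enter at times $t_0,\dots,t_K\le t$, the index $0$ referring to the root. Given the encounter, their entering states are independent with laws $F_{t_j}$, because they are determined by disjoint explorations. An encounter that reaches back to time $0$ is cut there, and the participants present at that time enter with law $F_0$.

Solving Eq.~(\ref{model}) through the encounter gives the root a law $\cS(F_{t_0},\dots,F_{t_K})$. Conditioning on the time of the last encounter, we obtain the exact equation
\begin{equation}
\partial_tF+\om\partial_\p F=\nu_q(G_t-F_t),\qquad G_t=\E\,\cS(F_{t_0},\dots,F_{t_K}).
\label{exact}
\end{equation}
Evolution equations are understood in Duhamel form, and $U_tf(\om,\p)=f(\om,\p-\om t)$ denotes free rotation. A {\it stationary state} is a time-independent probability density with frequency marginal $g$ that solves Eq.~(\ref{exact}) with uncut encounters.

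The map $\cS$ is multilinear and has norm one, since it takes the image of a product measure. It commutes with a common rotation of all phases, so $\cS(g,\dots,g)=g$. The same symmetry, applied to the whole exploration, shows that all these laws have densities. Write
\[
h_t=F_t-g,\qquad H(t)=\sup_{u\le t}\|h_u\|.
\]
Replacing the arguments of $\cS$ by $g$ one at a time gives
\begin{equation}
\|\cS(F_{t_0},\dots,F_{t_K})-g\|\le\sum_j\|h_{t_j}\|,\qquad \|G_t-g\|\le CH(t).
\label{tele}
\end{equation}
The root is isolated at time $t$ with probability $e^{-q}$. Otherwise it is in an encounter with $\ell_0$ distributed as $S-1$ conditioned to be positive, and the same bounds apply. Hence
\begin{equation}
Z(t)=e^{-q}\int e^{i\p}h_t\,d\om\,\frac{d\p}{2\pi}+O\big(qH(t)\big).
\label{ZF}
\end{equation}

\subsection{Binary encounters}

An isolated pair is solved by the linear system
\[
\dot z_1=i\om z_1+\e z_2,\qquad \dot z_2=i\om'z_2+\e z_1,
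\]
a form of the familiar M\"obius structure of sinusoidal coupling \cite{Marvel}. This system preserves $|z_1|=|z_2|$, and the arguments of $z_1,z_2$ then satisfy Eq.~(\ref{model}). Put $\bar\om=(\om+\om')/2$, $d=(\om-\om')/2$ and $\Omega=\sqrt{\e^2-d^2}$. If the pair enters with phases $\p,\psi$, the root leaves with phase $\arg(Ae^{i\p}+Be^{i\psi})$, where
\begin{equation}
A=e^{i\bar\om\tau}\Big(\cosh\Omega\tau+id\,\frac{\sinh\Omega\tau}\Omega\Big),\qquad B=e^{i\bar\om\tau}\e\,\frac{\sinh\Omega\tau}\Omega .
\label{AB}
\end{equation}
Since $|A|^2-|B|^2=1$, the outgoing phase has the form
\begin{equation}
\arg\big(e^{i(\p+\theta)}+\tilde re^{i(\psi+\theta')}\big),\qquad \tilde r=\frac{|B|}{\sqrt{1+|B|^2}}.
\label{pair}
\end{equation}
Write $\tau=T\xi/(2+2q)$. In the regime (\ref{regime}) we have $T\to0$ and $\e\to\infty$. Therefore
\begin{equation}
(\tilde r,\theta,\theta')\to(r,0,0),
\label{conv}
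\end{equation}
uniformly for bounded frequencies and for $\xi$ in compact subsets of $(0,\infty)$.

Let $Q(f,f')$ be the image of $f(\om,\p)f'(\om',\psi)$ under the limiting rule
\begin{equation}
(\om,\p,\om',\psi)\mapsto\big(\om,\arg(e^{i\p}+re^{i\psi})\big),
\end{equation}
averaged over $r$. Then $\|Q(f,f')\|\le\|f\|\,\|f'\|$. We rewrite Eq.~(\ref{exact}) as
\begin{equation}
\partial_tF+\om\partial_\p F=\nu[Q(F,F)-F]+\cE_t .
\label{kin}
\end{equation}
This defines the error $\cE_t$, which is estimated in Section \ref{errors}.

For the harmonics $\hat f_n(\om)=\int e^{in\p}f\,d\p/2\pi$ we have
\begin{equation}
\widehat{Q(f,f')}_n=\sum_m\Gamma_{nm}\,\hat f_{n-m}\int\hat f'_m\,d\om',\qquad \Gamma_{nm}=\E\,e^{in\beta-imx},
\end{equation}
where $\beta=\arg(1+re^{ix})$. The $\Gamma_{nm}$ are real. Put $a_n=\Gamma_{n0}$ and $b_n=\Gamma_{nn}$, so that $a_1=1-\gamma$ and $b_1=b$.

\begin{lemma}
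\label{coef}
\begin{enumerate}
\item[(i)] For fixed $r\in(0,1]$, the law of $\beta$ is at least $2/\pi$ times the uniform law on $[-r,r]$.
\item[(ii)] For $|n|\ge2$, $1-a_n-|b_n|\ge\E r^2/(3\pi)$.
\item[(iii)] $\Gamma_{21}=\E r$, $\gamma_2\equiv1-a_2=\E r^2$, $b_2=0$, $\Gamma_{12}<0$ and $\Gamma_{1,-1}<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work at fixed $r$.

(i) For $r=1$, $\beta$ is uniform on $(-\pi/2,\pi/2)$. For $r<1$ put $y=x-\beta$. The law of sines gives $\beta=\arcsin(r\sin y)$, and $dx=(1+\beta'(y))\,dy$. The term $\beta'$ integrates to zero against any function of $\beta$, so we may take $y$ uniform. The density of $\beta$ on $|\beta|<\arcsin r$ is then
\[
\frac{\cos\beta}{\pi\sqrt{r^2-\sin^2\beta}}\ge\frac1{\pi r}.
\]

(ii) With $\sinc u=\sin u/u$, we have the elementary bound
\begin{equation}
|\sinc u|\le1-\min(u^2/8,1/2).
\label{sinc}
\end{equation}
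Together with (i), it gives $1-a_n\ge\frac2\pi(1-\sinc nr)\ge r^2/\pi$. Next, expanding $e^{in\beta}=(1+re^{ix})^{n/2}(1+re^{-ix})^{-n/2}$ gives, for $r<1$,
\begin{equation}
\Gamma_{nm}(r)=\sum_{k\ge0}\binom{n/2}{k+m}\binom{-n/2}{k}r^{2k+m}.
\label{series}
\end{equation}
As $r\uparrow1$ this tends to $\Gamma_{nm}(1)=\sinc\pi(n/2-m)$. For $m=n>0$, all terms vanish if $n$ is even, and all have the same sign if $n$ is odd. Hence $|b_n|\le r^n|\sinc(\pi n/2)|\le2r^2/(3\pi)$ for $n\ge2$. Negative $n$ follow by symmetry.

(iii) The values for $n=2$ are read from Eq.~(\ref{series}). Every term of $\Gamma_{12}$ is negative. In $\Gamma_{1,-1}/r$ every nonconstant term is positive, so $\Gamma_{1,-1}/r\le\sinc(3\pi/2)<0$.
\end{proof}

\subsection{The onset of synchronization}

Define
\[
\cL_ph=-\om\partial_\p h+\nu[Q(h,g)-h]+p\,\nu Q(g,h),\qquad \cL=\cL_1 .
\]
The parameter $p\in[0,1]$ will be needed in Section \ref{ordered}. Equation (\ref{kin}) becomes
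\begin{equation}
\partial_th=\cL h+\nu Q(h,h)+\cE_t .
\label{heq}
\end{equation}
Frequencies never change, so the zeroth harmonic of every term vanishes. We restrict all operators to such functions. The operator $\cL_p$ acts on each harmonic separately:
\begin{equation}
\widehat{(\cL_ph)}_n=[in\om-\nu(1-a_n)]\hat h_n+p\,\nu b_n\,g\int\hat h_n\,d\om .
\label{modes}
\end{equation}
For the first harmonic we introduce the dispersion function
\begin{equation}
\cD(\lambda)=\nu b\int\frac{g\,d\om}{\lambda+\nu\gamma-i\om}=\nu b\int_0^\infty e^{-(\lambda+\nu\gamma)t-t^2/2}\,dt,\qquad \cD(0)=\Lambda .
\end{equation}

\begin{lemma}
\label{linear}
On the harmonics $|n|\ge2$, $\|e^{t\cL_p}\|\le Ce^{-\mu t}$ uniformly in $p$. If $\Lambda<1$, the same bound holds for $e^{t\cL}$ on all harmonics.

If $\Lambda\ge1$, the equation $\cD(\lambda)=1$ has a unique root $\lambda\ge0$. Set
\begin{equation}
v=\frac{\nu b\,g}{\lambda+\nu\gamma-i\om},\qquad \zeta[h]=\frac1{|\cD'(\lambda)|}\int\frac{\hat h_1\,d\om}{\lambda+\nu\gamma-i\om}.
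\end{equation}
Then $h=2\re(\zeta[h]\,ve^{-i\p})+h^\perp$ is an invariant decomposition. Under $e^{t\cL}$ the amplitude $\zeta$ is multiplied by $e^{\lambda t}$, and $\|e^{t\cL}h^\perp\|\le Ce^{-\mu t}\|h^\perp\|$. At fixed $\kappa$, the constants are locally uniform in $\nu$, also at $\Lambda=1$.
\end{lemma}

\begin{proof}
The function $Q(h,g)$ is the convolution of $h$ with the density of $\beta$. The function $Q(g,h)$ is $g$ times the convolution of $\int h\,d\om$ with the density of $\arg(e^{ix}+r)$. Approximate both densities within $1/4$ in $L^1$ by trigonometric polynomials of some degree $n_0$. On functions with no harmonics $|n|\le n_0$, both convolutions have norm at most $1/4$, so $\|e^{t\cL_p}\|\le e^{-\nu t/2}$ there. Each of the finitely many harmonics $2\le|n|\le n_0$ decays in $L^1(d\om)$ at rate at least $\nu(1-a_n-|b_n|)>0$.

On the first harmonic, $\cL$ is a rank-one perturbation of the generator of a semigroup of norm $e^{-\nu\gamma t}$. We use two standard facts (Ref.~\cite{EN}, Secs.~IV.2 and V.3). First, a compact perturbation does not change the essential growth bound. Second, for any $\lambda_0$ above that bound, the spectrum in $\re\lambda\ge\lambda_0$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup is $O(e^{\lambda_0t})$ on the complementary spectral subspace.

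By Eq.~(\ref{modes}), the eigenvalues with $\re\lambda>-\nu\gamma$ are the roots of $\cD=1$. For $\lambda+\nu\gamma=x+iy$ with $x>0$,
\[
\operatorname{Im}\cD=\nu b\int_0^\infty\frac{u\,[g(y+u)-g(y-u)]}{x^2+u^2}\,du ,
\]
which vanishes only at $y=0$. On the real axis $\cD'<0$. So there is at most one eigenvalue, and it is nonnegative exactly when $\Lambda\ge1$. Substitution shows that $v$ and $\zeta[\cdot]$ are its right and left eigenvectors, with pairing one. The eigenvalue is therefore simple.

Finally, changing $\nu$ is a bounded perturbation. The projection and the semigroup at any fixed time are thus norm-continuous in $\nu$, which gives the uniformity.
\end{proof}

\subsection{From very fast rewiring to strong coupling}
\label{crossover}

We now prove Corollary \ref{cor}. Let $c_k=\binom{2k}{k}4^{-k}$. At fixed $r$, Eq.~(\ref{series}) gives
\begin{equation}
b(r)=\sum_{k\ge0}\frac{c_k^2}{2k+2}\,r^{2k+1},\qquad \gamma(r)=r\sum_{k\ge0}\frac{2k+1}{2k+2}\,\frac{c_k^2}{2k+2}\,r^{2k+1}.
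\label{bg}
\end{equation}
The factors $(2k+1)/(2k+2)$ increase with $k$ and are less than one. Hence $\gamma(r)/b(r)$ increases with $r$ and is less than one.

Write $r=\tanh u$. The ratio $\gamma/b$ of the averages is the mean of $\gamma(r)/b(r)$ under the weight $b(\tanh u)e^{-2u/\kappa}du$. This weight has a monotone likelihood ratio in $\kappa$, so $\gamma/b$ increases with $\kappa$. Moreover,
\[
\frac d{du}\,b(\tanh u)=(1-r^2)\sum_kc_kc_{k+1}r^{2k}
\]
decreases strictly in $r$, because $c_kc_{k+1}$ decreases in $k$. Thus $b(\tanh u)$ is strictly concave, and $\kappa/b$ increases strictly with $\kappa$.

With $s=\nu\gamma/\sigma$ we have $\Lambda=(b/\gamma)\,sM(s)$. The function $sM(s)=\int_0^\infty e^{-u-u^2/(2s^2)}du$ increases from $0$ to $1$. So $s(\kappa)$ is well defined and increasing, and $\Lambda-1$ has the sign of $\nu-\nu_c$, where
\[
\nu_c=\frac{\sigma s(\kappa)}\gamma=\frac{2J(\kappa)}\kappa .
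\]
Since $M$ decreases, $J$ increases strictly.

If $J_*<\infty$, then $\kappa=\vartheta J^{-1}(J_*)$ and $\nu=2J_*/\kappa$. Hence $\Lambda-1$ has the sign of $J_*-J(\kappa)$, which is that of $1-\vartheta$. If $J_*=\infty$, then $\kappa=\infty$ and $\nu=\nu_c/\vartheta$, with the same conclusion.

For small $\kappa$, Eq.~(\ref{bg}) gives $b=\kappa/4+O(\kappa^3)$ and $\gamma=\kappa^2/8+O(\kappa^4)$. Since $M(s)=\sqrt{\pi/2}-s+O(s^2)$, we find
\[
J(\kappa)=J_c\,[1+\kappa/\pi+O(\kappa^2)],
\]
which is Eq.~(\ref{foot}). For $\kappa\to\infty$ we have $b\to2/\pi$ and $\gamma\to1-2/\pi$, and $T_c=2q/\nu_c$ gives Eq.~(\ref{strong}). The value $s_\infty\simeq0.765$ follows from the series $M(s)=\sqrt{\pi/2}\,e^{s^2/2}-\sum_{k\ge0}s^{2k+1}/(2k+1)!!$.

\section{Behavior at finite connectivity}
\label{sec4}

\subsection{Error estimates uniform in time}
\label{errors}

To decide stability at fixed $q$, the error $\cE_t$ must be small {\it relative to} $h$. The obstacle is the Gaussian tail. For large $|\om|$ the limit (\ref{conv}) is not uniform, and an oscillator barely feels its partners. We first show that such oscillators carry little of the perturbation.

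\begin{lemma}
\label{fast}
For small $q$, $\|h_t(\om,\cdot)\|_1\le C(1+|\om|)^4g(\om)H(t)$.
\end{lemma}

\begin{proof}
Fix the frequency $\om$ of the root, and number its successive encounters $m=1,2,\dots$ backwards from time $t$. Before they are cut at time $0$, they are independent and identically distributed.

Replace the entering laws of the root's partners by $g$, one encounter at a time, starting from $m=1$. By rotation symmetry, an encounter with such partners adds to the root's phase a random kick independent of that phase. The $m$th replacement therefore changes the final phase law by a measure of total mass zero and norm at most $K_mH(t)$, convolved with $m-1$ kicks and rotated. After all replacements, the deviation from uniformity is $\rho_0-1$ convolved with all the kicks and rotated. Its norm is at most $\|h_0\|$.

Let $\tau_0=T/(1+|\om|)$. Consider a binary encounter with $|\om'|\le1$ and $\tau_0/2\le\tau\le\tau_0$. Then $|d|\tau\le1$, so Eq.~(\ref{AB}) gives $|B|\ge\e\tau/2$. Hence
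\[
\tilde r\ge r_0\equiv c/(1+|\om|).
\]
By Eq.~(\ref{pair}) and Lemma \ref{coef}(i), with probability $2/\pi$ we may draw the kick uniformly from an arc of half-width $\tilde r$. When all of this occurs, we call the encounter good. Encounters are good independently, with probability $p_0\ge c/(1+|\om|)$.

By Parseval's identity and Eq.~(\ref{sinc}), the convolution of $j\ge1$ such uniform laws is within
\[
(\pi/r_0)^{1/2}(1-r_0^2/8)^{j-1}
\]
of the uniform density in $L^2$, and hence in $L^1$. It thus multiplies the norm of a measure of mass zero by at most $Cr_0^{-1/2}(1-r_0^2/8)^j$. This last bound also holds for $j=0$.

If the $m$th encounter ends after time $0$, the binary encounters that follow it are not cut. Also, $K_m$ is independent of the first $m-1$ encounters. The replacements therefore contribute in total at most
\[
C\,\E K\;H(t)\,r_0^{-1/2}\sum_{m\ge1}(1-p_0r_0^2/8)^{m-1}\le\frac{CH(t)}{p_0r_0^{5/2}}\le C(1+|\om|)^{7/2}H(t).\qedhere
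\]
\end{proof}

Let $Q_q$ be the bilinear operator defined like $Q$ from the rule (\ref{pair}), for any parameters satisfying Eq.~(\ref{conv}). Put $\Delta=Q_q-Q$. We call a bounded set $\cK\subset L^1$ {\it regular} if its members have uniformly small tails in $\om$ and are equicontinuous under rotations of $\p$. Compact sets are regular.

\begin{lemma}
\label{close}
Fix a regular set $\cK$ and a cutoff $W$. Uniformly in $f\in\cK$ and $k\in L^1$,
\[
\|\Delta(f,k)\|+\|\Delta(k,f)\|\le o(1)\|k\|+4\|f\|\,\|k\mathbf 1_{|\om|>W}\|.
\]
\end{lemma}

\begin{proof}
The last term covers the tail of $k$. Truncation in $\om$ and Fej\'er means approximate the members of $\cK$ uniformly by trigonometric polynomials of fixed degree, with bounded frequencies and coefficients bounded in $L^1(d\om)$. By linearity it is then enough to take $f=e^{in\p}$ at a single frequency, and $k$ a point mass. We may also discard an event of arbitrarily small probability and keep $\xi$ in a compact set.

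The output is now, up to a rotation and a unimodular factor, the image of $e^{inx}dx/2\pi$ under
\[
x\mapsto\arg(1+\tilde re^{ix})\qquad\text{or}\qquad x\mapsto\arg(e^{ix}+\tilde r).
\]
These images are $L^1$-continuous in $\tilde r\in(0,1]$. Indeed, outside arbitrarily small neighborhoods of finitely many points, both maps are local diffeomorphisms that depend $C^1$-continuously on $\tilde r$. Rotations also act continuously on $L^1$, so Eq.~(\ref{conv}) gives the claim.
\end{proof}

\begin{lemma}
\label{error}
For every fixed regular set $\cK$,
\begin{align}
\|\cE_t\|&\le\big[o(1)+Ce^{-2t/T}+CH(t)\big]H(t),\label{err1}\\
\|\cE_t\|&\le o(1)+Ce^{-2t/T}+C\operatorname{dist}(F_t,\cK)^2.\label{err2}
\end{align}
Moreover, with $H_\infty=\limsup_{t\to\infty}\|h_t\|$,
\begin{equation}
\limsup_{t\to\infty}\|\cE_t\|\le[o(1)+CH_\infty]H_\infty .
\label{err3}
\end{equation}
\end{lemma}

\begin{proof}
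By Eq.~(\ref{tele}), replacing $\nu_q$ by $\nu$ costs $o(1)H(t)$. Nonbinary encounters contribute at most $\E[(K+1)\mathbf 1_{K\ge2}]\,H(t)$ to $G_t-g$. This is $o(1)H(t)$ by Lemma \ref{size} and the Cauchy--Schwarz inequality. Binary encounters cut at time $0$ contribute at most $2e^{-2t/T}H(t)$.

In an uncut binary encounter both oscillators enter with law $F_{t-\tau}$. Express the outcome through the phases that they would have reached at time $t$ by free rotation. This shifts $\theta,\theta'$ by $-\om\tau,-\om'\tau$, which preserves Eq.~(\ref{conv}). The new inputs have law $U_\tau F_{t-\tau}$, and Eq.~(\ref{exact}) gives
\[
\|U_\tau F_{t-\tau}-F_t\|\le\nu_q\int_{t-\tau}^t\|G_u-F_u\|\,du\le C\tau H(t).
\]
Since $\E\tau=o(1)$, we obtain
\[
\|\cE_t\|\le[o(1)+Ce^{-2t/T}]H(t)+\nu\|\Delta(F_t,F_t)\|.
\]

As $\Delta(g,g)=0$, we have $\Delta(F,F)=\Delta(g,h)+\Delta(h,g)+\Delta(h,h)$. The first two terms are $o(1)H(t)$, by Lemmas \ref{fast} and \ref{close} with $W$ arbitrarily large. The last is at most $2\|h\|^2$. This proves Eq.~(\ref{err1}).

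For $f\in\cK$, write instead
\[
\Delta(F,F)=\Delta(f,F)+\Delta(F,f)-\Delta(f,f)+\Delta(F-f,F-f).
\]
The first three terms are $o(1)$ by Lemma \ref{close}, because $F$ has frequency marginal $g$. Since $H\le2$, this proves Eq.~(\ref{err2}).

Finally, in this proof and in Lemma \ref{fast}, $H(t)$ only bounds averages of $\|h_{t-u}\|$ against finite measures in $u$ that do not depend on $t$. As $t\to\infty$, the contribution of cut encounters tends to zero. So does the initial term in Lemma \ref{fast}, since the number of good encounters diverges. Fatou's lemma then allows us to replace $H(t)$ by $H_\infty$ in the upper limit, which gives Eq.~(\ref{err3}).
\end{proof}

\subsection{Stability and instability of incoherence}
\label{stab}

{\it Proof of Theorem \ref{main}(a).} Apply Duhamel's formula to Eq.~(\ref{heq}). Lemma \ref{linear}, Eq.~(\ref{err1}) and $\int_0^\infty e^{-2t/T}dt=o(1)$ give
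\[
H(t)\le C\|h_0\|+[o(1)+CH(t)]H(t).
\]
If $\|h_0\|$ and $q$ are small, continuity of $H$ yields $H(t)\le2C\|h_0\|$ for all $t$. Taking the upper limit in Duhamel's formula and using Eq.~(\ref{err3}) gives $H_\infty\le[o(1)+CH_\infty]H_\infty$. Hence $H_\infty=0$. The claims on $R$ follow from Eq.~(\ref{ZF}), in which $H(t)$ can likewise be replaced by $H_\infty$ as $t\to\infty$.

{\it Proof of Theorem \ref{main}(b).} Write $\zeta(t)=\zeta[h_t]$. Initially $\hat h_1=\alpha g$, so $\zeta(0)=\alpha/(\nu b|\cD'(\lambda)|)$ and $\|h_0\|\le C|\zeta(0)|$. Lemmas \ref{linear} and \ref{error} give
\begin{align}
|\dot\zeta-\lambda\zeta|&\le[o(1)+Ce^{-2t/T}+CH]H,\label{z1}\\
\|h_t^\perp\|&\le C\|h_0\|+[o(1)+CH]H.\label{z2}
\end{align}
Choose a large constant $C_1$, then a small $\delta$, and then $q$ small. Suppose first that $\alpha/\delta$ is small.

On any initial time interval where $H\le C_1|\zeta|$ and $|\zeta|\le\delta$, Eq.~(\ref{z1}) gives $\frac d{dt}\log|\zeta|\ge\lambda/2-CC_1e^{-2t/T}$. Thus
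\[
|\zeta(u)|\le2e^{-\lambda(t-u)/2}|\zeta(t)|\qquad(u\le t).
\]
Combined with Eq.~(\ref{z2}), this gives $H(t)\le C|\zeta(t)|+H(t)/2$, where $C$ does not depend on $C_1$. If $C_1>2C$, the condition $H\le C_1|\zeta|$ therefore cannot be the first to fail. So $|\zeta|$ reaches $\delta$ at a finite time $t_*$, and
\begin{equation}
|\zeta(t_*)|=\delta,\qquad \|h^\perp_{t_*}\|\le C\alpha+[o(1)+C\delta]\delta .
\label{exit}
\end{equation}
Since $\int v\,d\om=1$, Eq.~(\ref{ZF}) gives $R(t_*)\ge\delta/2$ whenever $\alpha\le c\delta$. For larger $\alpha$ we already have $R(0)=\alpha>c\delta$.

\subsection{Ordered stationary states}
\label{ordered}

We prove Theorem \ref{main}(c) with the fixed point index of compact maps into a closed convex set (Ref.~\cite{Amann}, Sec.~11). This index is additive and homotopy invariant, and equals one for a constant map whose value lies in the domain. It is unchanged if the map is restricted to a closed convex subset containing its range.

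Let $\mathcal P$ be the set of probability densities with frequency marginal $g$ that are even under $(\om,\p)\mapsto(-\om,-\p)$. For $F\in\mathcal P$, define $f=\Psi(F)\in\mathcal P$ by
\begin{equation}
f=\mathcal U\,\E\,\cS(f,F,\dots,F),\qquad \mathcal U=\nu_q\int_0^\infty e^{-\nu_qt}U_t\,dt .
\label{Psi}
\end{equation}
Thus $f$ is the stationary law of an oscillator whose partners are drawn from $F$. The fixed points of $\Psi$ are stationary states.

For $\om\ne0$, $\mathcal U$ is convolution with a density that is bounded below and is $L^1$-continuous in $\om$. Equation (\ref{Psi}) is therefore a strict contraction for $f_\om=f(\om,\cdot)/g(\om)$, uniformly in $F$ and locally uniformly in $\om\neq0$. So $\Psi$ is well defined, and it is continuous because $\E K<\infty$.

Each $f_\om$ is an average of translates of the kernel of $\mathcal U$, and so lies in a compact set. In a given encounter the outgoing phase is Lipschitz in $\om$, uniformly in the other entering data, by Gronwall's inequality. Hence $\om\mapsto f_\om$ is continuous at every $\om\ne0$, uniformly in $F$. By the Arzel\`a--Ascoli theorem, $\Psi(\mathcal P)$ is relatively compact. A linear homotopy to a constant shows that the total index of $\Psi$ is $1$.

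To compute the index of $g$, write $\Psi(g+h)=g+k$ and consider
\[
\Psi_p(g+h)=g+pk+(1-p)\Pi h,\qquad \Pi h=2\re\Big(\frac{\nu b\,g\,e^{-i\p}}{\nu\gamma-i\om}\int\hat h_1\,d\om\Big).
\]
For small $\|h\|$ this is a compact homotopy into $\mathcal P$. The proof of Lemma \ref{fast}, applied to an infinite past with partners drawn from $g+h$, gives
\[
\|k(\om,\cdot)\|_1\le C(1+|\om|)^4g(\om)\|h\|.
\]
At a fixed point of $\Psi_p$, the function $h$ obeys the same bound. Lemmas \ref{size} and \ref{close} then turn Eq.~(\ref{Psi}) into
\[
\|\cL_0k+\nu Q(g,h)\|\le\epsilon\equiv[o(1)+C\|h\|]\,\|h\|.
\]

On the harmonics $|n|\ge2$ we have $h=pk$, so $\cL_ph=O(\epsilon)$ there. By Lemma \ref{linear}, this part of $h$ is $O(\epsilon)$. On the first harmonic we get $k=\Pi h+O(\epsilon)$, hence $h=\Pi h+O(\epsilon)$. Integration over $\om$ gives $(1-\Lambda)\int\hat h_1\,d\om=O(\epsilon)$. Altogether $\|h\|\le C\epsilon$. Thus no $\Psi_p$ has a fixed point with $0<\|h\|\le c$, where $c$ is independent of $q$.

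The range of $\Psi_0$ lies in a segment with $g$ in its interior. On this segment $\Psi_0$ multiplies $h$ by $\Lambda>1$, so the index of $g$ is $-1$. Since the total index is $1$, $\Psi$ has another fixed point $F=g+h$, and $\|h\|>c$.

It remains to see this order in the phases alone. These fixed points lie in the range of $\mathcal U$ applied to densities with marginal $g$, so they form a regular set as $q\to0$. Lemmas \ref{size} and \ref{close} give
\[
\|\cL_0h+\nu Q(F,h)\|=o(1).
\]
The operator $\cL_0$ has a bounded inverse, by Lemma \ref{linear} and Eq.~(\ref{modes}). The function $Q(F,h)$ depends on $h$ only through $\int h\,d\om$. Hence
\[
c\le\|h\|\le C\Big\|\int h\,d\om\Big\|_1+o(1).
\]
Including the nonisolated nodes changes the phase density by $O(q)$, which completes the proof.

\subsection{Critical behavior}

To prove Theorem \ref{main}(d), fix $\kappa$ and take $\nu$ slightly above $\nu_c$. Then $\lambda>0$ is small, and the constants below do not depend on it. Put
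\[
w=\frac{\nu\Gamma_{21}\,v}{2\lambda+\nu\gamma_2-2i\om},\qquad Y(\zeta)=2\re\big(\zeta ve^{-i\p}+\zeta^2we^{-2i\p}\big).
\]
Write $h_t=Y(\zeta(t))+k_t$. Then $k_t$ lies in the stable subspace of Lemma \ref{linear}. Since $b_2=0$, the choice of $w$ cancels the term of order $\zeta^2$ in the equation for $k$. Substitution into Eq.~(\ref{heq}) gives
\begin{align*}
\dot\zeta&=\lambda\zeta-\chi|\zeta|^2\zeta+O(|\zeta|\,\|k\|+\|k\|^2+\|\cE_t\|),\\
\partial_tk&=\cL k+O(|\zeta|^3+|\zeta|\,\|k\|+\|k\|^2+\|\cE_t\|),
\end{align*}
where
\[
\chi=-\frac\nu{|\cD'(\lambda)|}\int\frac{\Gamma_{1,-1}\,w+\Gamma_{12}\,\bar v\int w\,d\om'}{\lambda+\nu\gamma-i\om}\,d\om .
\]
This coefficient is real, because $g$ is even, and it is continuous in $\nu$.

At $\nu=\nu_c$, the identity $\Lambda=1$ gives $\int\bar v\,(\nu\gamma-i\om)^{-1}d\om=1/(\nu\gamma)$. By Lemma \ref{coef}(iii), the value of $\chi|\cD'(\lambda)|$ there is
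\begin{equation}
\mathcal C=b\,\Gamma_{21}\Big(|\Gamma_{1,-1}|\,I_2+\frac{|\Gamma_{12}|}\gamma\,I_1\Big),\qquad I_j=\int\frac{g\,d\om}{(\gamma-i\om/\nu_c)^j(\gamma_2-2i\om/\nu_c)}.
\label{Landau}
\end{equation}
Writing each denominator as a Laplace transform expresses $I_j$ as an integral of the positive Fourier transform of $g$ against a positive weight. Hence $\mathcal C>0$ for every $\kappa$.

We start from the time $t_*$ of Eq.~(\ref{exit}), choosing $\delta\le\lambda^2$. Equations (\ref{exact}) and (\ref{tele}) give $H(t)\le e^{Ct}\|h_0\|$, so $t_*\ge1$ when $\alpha/\delta$ is small. Apply Eq.~(\ref{err2}) with the compact set $\cK=\{g+Y(\zeta):|\zeta|\le1\}$. For $t\ge t_*$, and as long as $|\zeta|\le1$, it gives $\|\cE_t\|\le o(1)+C\|k\|^2$.

Let $x=|\zeta|$ and $y=\sup_{u\ge0}e^{\mu u}\|e^{u\cL}k\|$. The latter is an equivalent norm on the stable subspace. In the sense of upper right derivatives,
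\begin{align*}
|\dot x-\lambda x+\chi x^3|&\le C(xy+y^2)+o(1),\\
\dot y&\le-\mu y+C(x^3+xy+y^2)+o(1).
\end{align*}
For small $\delta$, $\alpha/\delta$ and $q$, Eq.~(\ref{exit}) gives $x=\delta$ and $y\le\delta$ at time $t_*$. We claim that the region
\[
\delta\le x\le2\sqrt{\lambda/\chi},\qquad y\le\delta+C_2x^3
\]
is invariant if we choose $C_2$ large, then $\lambda$ small, and then $q$ small.

In this region $y\le2x$ and $y=O(\lambda^{3/2})$. We may take the $o(1)$ terms to be smaller than $\lambda^{3/2}\delta$. Therefore
\begin{equation}
\dot x=x\,[\lambda-\chi x^2+O(\lambda^{3/2})],
\label{amp}
\end{equation}
which points inwards at both ends of the interval for $x$. On the boundary $y=\delta+C_2x^3$ we have $\dot y\le-\mu y/2$, whereas $|d(C_2x^3)/dt|\le C\lambda y$. This proves the claim.

Equation (\ref{amp}) thus holds for all $t\ge t_*$. Every limit point of $x^2$ is therefore $\lambda/\chi+O(\lambda^{3/2})$. By Eq.~(\ref{ZF}), $R=x+O(y)+O(q)$. Finally,
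\[
\Lambda-1=\cD(0)-\cD(\lambda)=|\cD'(\lambda)|\,\lambda+O(\lambda^2),\qquad \chi|\cD'(\lambda)|=\mathcal C+O(\lambda).
\]
These relations give Eq.~(\ref{sqrtlaw}) and complete the proof of Theorem \ref{main}.

\section{Conclusions}
\label{sec5}

We have shown that a sparse, rapidly rewired Kuramoto network behaves as a gas of oscillators that meet at rate $2q/T$ and collide by the rule $\p\mapsto\arg(e^{i\p}+re^{i\psi})$. Synchronization sets in when the coherence gained from partners exceeds what is lost through dephasing and through the randomness of the meetings. The second loss is absent from the time-averaged network, and its weight $\gamma/b$ grows with $\e T$.

This balance gives the line (\ref{Tc}), which is asymptotically exact at vanishing connectivity and replaces the estimate (\ref{old}). It also establishes two observations of Ref.~\cite{Faggian}: permanent partial synchronization is possible at arbitrarily small connectivity, and in that limit it appears with exponent $1/2$.

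Our results have definite limits. We take $N\to\infty$ before $t\to\infty$, and we have not quantified how small $q$ must be. At fixed $q$ the results leave out a window around $T_c$, whose relative width tends to zero with $q$. The stability of incoherence is local. Far inside the ordered phase, we have not shown that the stationary state is stable, or that its order is carried by the first harmonic. Since Eq.~(\ref{exact}) is exact, including encounters of three oscillators offers a route to the first correction to $T_c$ in $q$, and to a quantitative comparison with simulations at moderate connectivity.

\end{document}
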